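\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[inner=2.5cm,outer=2.5cm,bottom=3.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\xx}{\mathbf{x}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\HT}{ht}
\DeclareMathOperator{\chr}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
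\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{An exact formula for the degree of a specialized rational map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the degree of a specialized rational map in terms of the generic degree and three local invariants, and we determine all the values that these invariants can take. The formula holds in every characteristic and without any condition on the exceptional divisor. It turns the inequalities of Cid-Ruiz and Simis into an equality. For families with normal image it yields the optimal bound for the specialized degree, and the complete list of the degrees that occur.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine how the degree of a rational map can change when the coefficients of its defining forms are specialized.

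Let $A$ be a Noetherian domain and let $\GG:\PP^r_A\dashrightarrow\PP^s_A$ be a generically finite rational map of degree $D$, defined by forms $g_0,\ldots,g_s$. Write $Y=\Proj(A[g_0,\ldots,g_s])$ for its image, $\Pi:\Gamma\to Y$ for the projection from its graph, and $E\subset\Gamma$ for the exceptional divisor. Reducing the forms at a prime $\pp\subset A$ with residue field $k$ gives a rational map $\GG(\pp):\PP^r_k\dashrightarrow\PP^s_k$, with image $Y(\pp)$. Assume for now that $\GG(\pp)$ is generically finite. The problem is to compare $\deg\GG(\pp)$ with $D$.

Cid-Ruiz and Simis studied this problem when $A$ is a polynomial ring over $k$ and $\pp$ is a rational maximal ideal. Their main result \cite[Theorem 5.14]{CS} gives $\deg\GG(\pp)\le D$ under the three hypotheses
\begin{equation}\label{eq:hyp}
\text{(a) $Y$ is normal,}\qquad \text{(b) }\dim(E\times_Ak)\le r,\qquad \text{(c) }\chr k=0.
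\end{equation}
It also gives $\deg\GG(\pp)\ge D$ when $\dim(E\times_Ak)\le r-1$, and equality for general $\pp$ when $k$ is algebraically closed. Chardin, Cid-Ruiz and Simis \cite{CCS} extended the statement about general $\pp$ to other base rings. More recently, Cid-Ruiz, Polini and Ulrich \cite[Theorem B]{CPU} proved that $\deg Y(\pp)$ and the product $\deg\GG(\pp)\cdot\deg Y(\pp)$ are lower semicontinuous functions of $\pp$. This gives $\deg\GG(\pp)\le D$ when the degree of the image does not drop, for instance when $Y=\PP^r_A$. They also observed that $\deg\GG(\pp)$ alone can move in either direction \cite[Examples 4.6 and 4.7]{CPU}.

\smallskip

Our main result accounts exactly for both movements. Let $w\in Y$ be the generic point of $Y(\pp)$, and suppose that $A_\pp$ is normal. The specialized map singles out one branch of $Y$ at $w$, and we prove that
\begin{equation}\label{eq:intro}
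\deg\GG(\pp)=\beta\cdot\omega\cdot(D-\delta).
\end{equation}
Here $\delta$ counts the sheets over that branch which run into the exceptional divisor, $\beta$ is the residue degree of the normalization of the branch, and $\beta\omega$ is the multiplicity of the branch divided by that of $A_\pp$. The factor $\omega$ equals $1$ in characteristic zero. In characteristic $p$ it divides $q^{r-1}$, where $q$ is the largest power of $p$ dividing $D-\delta$. We also show that there are no further constraints: all integers $0\le\delta<D$, $\beta\ge1$ and $\omega\mid q^{r-1}$ occur, already over $A=k[z_1,z_2]$.

This settles the role of each hypothesis in \eqref{eq:hyp}. Hypothesis (b) is superfluous, and (a) is needed only at the point $w$. Hypothesis (c) can be relaxed to ``$\chr k=0$ or $\chr k>D$''. Under these weaker assumptions,
\[
\deg\GG(\pp)\le D,\quad\text{with equality if and only if }w\notin\Pi(E).
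\]
For $r\ge2$ the inequality fails in each of the remaining characteristics. The optimal bound for a normal image in characteristic $p$ is
\[
\deg\GG(\pp)\le Q^r\lfloor D/Q\rfloor,\qquad Q=\text{the largest power of $p$ not exceeding }D.
\]
More precisely, an integer $n'p^j$ with $p\nmid n'$ is the specialized degree of some family of degree $D$ with normal image if and only if $n'p^{\lceil j/r\rceil}\le D$. The lower bound of \cite{CS} improves as well. If $w\notin\Pi(E)$, which is weaker than $\dim(E\times_Ak)\le r-1$, then $D$ \emph{divides} $\deg\GG(\pp)$.

Several classical ideas enter the proofs. We use Zariski's Main Theorem in its henselian form, and the projection formula for multiplicities \cite[Chapter VIII, \S10]{ZS}. The inequality in characteristic zero, taken by itself, can also be extracted from the classical bound for the number of points over a normal point \cite[\S18.10]{EGA4}. The device of reducing a minimal polynomial over a normal domain is taken from \cite[Lemma 5.6]{CS}; see also \cite{GOPP}. Our examples start from quotients by infinitesimal translations, which are analogues of the modular vector invariants studied in \cite{Ric,CSW}.

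\smallskip

The sections are arranged as follows.

Section~\ref{sec:notation} fixes the notation and states the standard facts that we use.

Section~\ref{sec:tools} contains the local algebra behind the factors $\beta$ and $\omega$.

Section~\ref{sec:spec} is the heart of the paper. There we prove \eqref{eq:intro}, allowing any smooth projective family with geometrically integral fibers in place of $\PP^r_A$, and we derive the bounds above. We then show that $D-\delta$ is a lower semicontinuous function of $\pp$, with no assumption on $Y$ or on the characteristic.

Section~\ref{sec:sharp} constructs families with prescribed invariants.

Section~\ref{sec:app} gives applications. One of them is a sharper form of the inequalities of \cite{CPU} that compare $\deg Y(\pp)$ and $\deg\GG(\pp)\cdot\deg Y(\pp)$ with their generic values.

\smallskip

The principal statements are Theorems~\ref{thm:main}, \ref{thm:normal}, \ref{thm:semicont} and \ref{thm:sharp}, and Corollaries~\ref{cor:divides} and \ref{cor:list}.

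\section{Notation and standard facts}\label{sec:notation}

For a Noetherian local ring $S$ we write $\mm_S$, $k_S$, $e(S)$ and $S^h$ for its maximal ideal, residue field, multiplicity and henselization. For a finite extension of domains $S\subset S'$, we write $[S':S]$ for the degree of the extension of fraction fields. The \emph{length} of a finite scheme over a field is the dimension of its coordinate algebra over that field.

The characteristic exponent of a field is its characteristic if this is positive, and $1$ otherwise. If $p$ is a characteristic exponent and $n\ge1$, then $n_p$ denotes the largest power of $p$ dividing $n$. Thus $n_p=1$ in characteristic zero.

We use the following facts. For (H1)--(H3) see \cite[\S18.5, \S18.6 and Theorem 18.12.1]{EGA4}, and for (M) see \cite[Theorem 14.8]{Mat}.

\begin{enumerate}
\item[(H1)] The ring $S^h$ is Noetherian, faithfully flat over $S$, and has the same Hilbert--Samuel function as $S$. It is a filtered union of local rings of \'etale $S$-algebras, each with henselization $S^h$. If $S$ is a domain, then $S^h$ is reduced and its minimal primes are the primes lying over $(0)$. The quotients of $S^h$ by these primes are the \emph{branches} of $S$. There is only one branch if and only if the normalization of $S$ is local, and then $S$ is called \emph{unibranch}. If $S$ is normal, so is $S^h$.

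\item[(H2)] Let $S$ be henselian. A domain that is finite over $S$ is local and henselian. Each finite separable extension $k'$ of $k_S$ is the residue field of a finite \'etale local $S$-algebra $S'$. Given a local homomorphism from $S$ to a henselian local ring $S''$, each $k_S$-embedding $k'\to k_{S''}$ lifts to an $S$-homomorphism $S'\to S''$.

\item[(H3)] Let $Z\to W$ be a separated morphism of finite type of Noetherian schemes, and let $z$ be an isolated point of the fiber over $w\in W$. Then $\OO_{Z,z}^h$ is finite over $\OO_{W,w}^h$, and its spectrum is an open and closed subscheme of $Z\times_W\Spec\OO_{W,w}^h$. Moreover, there are an \'etale neighborhood $(W',w')$ of $(W,w)$ with $k(w')=k(w)$, and an open subscheme of $Z\times_WW'$ that is finite over $W'$ and whose only point over $w'$ lies over $z$.

\item[(M)] If $S\subset S'$ is a finite extension of Noetherian local rings and $S$ is a domain, then
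$\rank_S(S')\,e(S)=[k_{S'}:k_S]\,e(\mm_SS')$.
\end{enumerate}

\section{Local algebraic tools}\label{sec:tools}

This section studies the finite subrings of the henselian local ring of a smooth family at a generic point of its closed fiber.

\begin{setup}\label{setup:local}
Let $(A,\pp,k)$ be a normal Noetherian local domain, and let $p$ be the characteristic exponent of $k$. Let $B$ be the local ring of a smooth $A$-scheme of relative dimension $r\ge1$ at a generic point of the closed fiber, and put $H=B^h$. Then $H$ is a normal local domain, flat over $A$, with maximal ideal $\pp H$. Its residue field $\kappa$ is a finitely generated separable extension of $k$ of transcendence degree $r$.

Let $T\subset H$ be a Noetherian henselian local $A$-subalgebra over which $H$ is finite. Finally, let $C_0$ be the henselization of $A[t_1,\ldots,t_r]_{\pp A[t_1,\ldots,t_r]}$.
\end{setup}

\begin{lemma}\label{lem:coeff}
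Assume Setup~\ref{setup:local}.
\begin{enumerate}
\item[\rm(i)] Let $f_1,\ldots,f_r\in T$ have residues $\bar f_i$ that are algebraically independent over $k$. Then $t_i\mapsto f_i$ defines an embedding $C_0\subset T$, and $H$ is a free $C_0$-module of rank $[\kappa:k(\bar f_1,\ldots,\bar f_r)]$.
\item[\rm(ii)] There is a Noetherian local $A$-subalgebra $C\subset T$, flat over $A$, with $\mm_C=\pp C$ and $k_C=k_T$, such that $H$ is a free $C$-module of rank $[\kappa:k_T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A polynomial outside $\pp A[t_1,\ldots,t_r]$ maps to a unit of $T$. Since $T$ is henselian, we get a local homomorphism $C_0\to T$.

By (H1), the $f_i$ lie in a local ring $B_1$ of an \'etale $B$-algebra with $B_1^h=H$. Write $B_1=\OO_{Z,z}$, where $Z$ is an affine $A$-scheme of finite type on which the $f_i$ are regular. Consider the morphism $(f_1,\ldots,f_r):Z\to\mathbb A^r_A$. The local ring of its fiber at $z$ is $B_1/\pp B_1=\kappa$, a finite field extension of $k(\bar f_1,\ldots,\bar f_r)$. So $z$ is isolated in its fiber, and $H$ is finite over $C_0$ by (H3).

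Lift a basis of $\kappa=H/\pp H$ over $C_0/\pp C_0$ to a surjection $C_0^n\to H$, with kernel $N$. Since $H$ is flat over $A$, the module $N/\pp N$ is the kernel of the reduced map, which is zero. By Nakayama's lemma $N=0$. In particular $C_0\to H$ is injective.

(ii) The field $k_T$ lies between $k$ and $\kappa$, and $\kappa/k_T$ is finite. So $k_T$ has a separating transcendence basis over $k$, with $r$ elements. Lift it to $f_1,\ldots,f_r\in T$ and apply (i). By (H2), the finite \'etale local $C_0$-algebra $C$ with residue field $k_T$ maps to $T$, inducing the identity of $k_T$. It is flat over $A$ and $\mm_C=\pp C$. As $H$ is finite over $C$, the last paragraph of the proof of (i) applies with $C$ in place of $C_0$.
\end{proof}

Since $H$ is normal, it contains the normalization $\widetilde T$ of $T$. Hence $\widetilde T$ is finite over $T$, and it is a henselian local ring by (H2).

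\begin{proposition}\label{prop:local}
Assume Setup~\ref{setup:local}, and put
\[
\lambda=[H:T],\qquad \mu=e(T)/e(A),\qquad \beta=[k_{\widetilde T}:k_T].
\]
\begin{enumerate}
\item[\rm(i)] The number $\mu$ is a positive integer, and $[\kappa:k_T]=\mu\lambda$.
\item[\rm(ii)] The number $\omega=\mu/\beta$ is an integer. It divides both $(\lambda_p)^{r-1}$ and the inseparable degree of $\kappa/k_T$.
\item[\rm(iii)] The following are equivalent: $\mu=1$; $\mm_T=\pp T$; $T$ is a direct summand of the $T$-module $H$. When they hold, $T$ is flat over $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $\mm_TH=\pp H=\mm_H$, and $e(H)=e(A)$ by flatness. So (M) gives $\lambda\,e(T)=[\kappa:k_T]\,e(A)$. With $C$ as in Lemma~\ref{lem:coeff}(ii), we also have $[\kappa:k_T]=[H:C]=\lambda\,[T:C]$. Hence $\mu=[T:C]$.

(ii) Let $k'$ be the separable closure of $k_{\widetilde T}$ in $\kappa$. Put $\sigma=[k':k_{\widetilde T}]$ and $\pi=[\kappa:k']$, so that $\pi$ is a power of $p$. Let $T'$ be the finite \'etale local $\widetilde T$-algebra with residue field $k'$. It is a normal local domain with $[T':\widetilde T]=\sigma$, and it maps to $H$ by (H2). The kernel of this map is a prime lying over $(0)\subset\widetilde T$, so it is zero. Put $q=[H:T']$. Then $\lambda=\sigma q$ and $[\kappa:k_T]=\beta\sigma\pi$, so (i) gives $\omega=\pi/q$.

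Lemma~\ref{lem:coeff}(ii), applied to $T'$, gives a subring $C'\subset T'$ with $[H:C']=\pi$. Therefore $q$ divides $\pi$. It follows that $q$ and $\omega$ are powers of $p$, that $q$ divides $\lambda_p$, and that $\omega$ divides the inseparable degree of $\kappa/k_T$. This finishes the proof if $p=1$.

Let $p>1$. Since $T'$ is normal, the minimal polynomial of any $b\in H$ over $\Quot(T')$ has coefficients in $T'$, and its degree is at most $q$. So the residue $\bar b$ has degree at most $q$ over $k'$. As $\bar b$ is purely inseparable over $k'$, we get $\bar b^{\,q}\in k'$. Thus $k'$ contains the compositum $k\kappa^q$.

Let $\tau_1,\ldots,\tau_r$ be a separating transcendence basis of $\kappa/k$. Then $\kappa$ is both separable and purely inseparable over $k\kappa^q(\tau_1,\ldots,\tau_r)$, so the two fields coincide. Hence
\[
\pi\le[\kappa:k\kappa^q]\le q^r.
\]
Therefore $\omega\le q^{r-1}$. Both numbers are powers of $p$, so $\omega$ divides $q^{r-1}$, and hence $(\lambda_p)^{r-1}$.

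(iii) The element $1$ is part of a $C$-basis of $H$, so $H/C$ is a free $C$-module. If $\mu=1$, then $T/C$ is a torsion submodule of $H/C$, whence $T=C$. In this case $T$ is flat over $A$ and is a direct summand of $H$. If $T$ is a direct summand of $H$, then $\mm_T=\pp H\cap T=\pp T$. Finally, if $\mm_T=\pp T$, then $T=C+\pp T$. So $T=C$ by Nakayama's lemma, and $\mu=1$.
\end{proof}

\section{Specialization}\label{sec:spec}

The following setup is in force for the rest of the paper. The situation of the introduction is the case $X=\PP^r_A$.

\begin{setup}\label{setup:global}
Let $A$ be a Noetherian domain with fraction field $K$. Let $X$ be a closed subscheme of a projective space over $A$, smooth over $A$, with geometrically integral fibers of dimension $r\ge1$. Let $g_0,\ldots,g_s$ be forms of the same positive degree that define a generically finite rational map $\GG:X\dashrightarrow\PP^s_A$. Let $Y$ be the closure of the image, with its reduced structure, and put
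\[
D=\deg\GG=[K(X):K(Y)].
\]
Let $\Gamma$ be the blow-up of $X$ along $(g_0,\ldots,g_s)$, that is, the graph of $\GG$. Let $E\subset\Gamma$ be the exceptional divisor and $\Pi:\Gamma\to Y$ the projection. We identify $U=X\setminus V(g_0,\ldots,g_s)$ with $\Gamma\setminus E$.

Given $\pp\in\Spec A$, let $k=k(\pp)$, let $p$ be the characteristic exponent of $k$, and let $u$ be the generic point of $X\times_Ak$. If $u\in U$, the forms define a rational map $\GG(\pp):X\times_Ak\dashrightarrow\PP^s_k$, and we say that $\GG(\pp)$ is \emph{defined}. Its image $Y(\pp)$ has generic point $w=\Pi(u)$, and we put $\OO=\OO_{Y,w}$. If $k(u)/k(w)$ is finite, then $\GG(\pp)$ is \emph{generically finite} and $\deg\GG(\pp)=[k(u):k(w)]$. In all other cases we set $\deg\GG(\pp)=0$.

When $\pp$ varies, we write $u(\pp)$, $w(\pp)$, and so on.
\end{setup}

\subsection{The distinguished branch}

We begin with the fiber of $\Pi$ over $w$.

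\begin{lemma}\label{lem:fiber}
Suppose that $\GG(\pp)$ is defined.
\begin{enumerate}
\item[\rm(i)] If $\GG(\pp)$ is generically finite, then $\Pi^{-1}(w)\cap U=\{u\}$. In particular $u$ is an isolated point of $\Pi^{-1}(w)$.
\item[\rm(ii)] If $w\notin\Pi(E)$, then $\GG(\pp)$ is generically finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A point of $U$ over $w$ lies in $X\times_Ak$, and its residue field contains $k(w)$, which has transcendence degree $r$ over $k$. So it is the generic point $u$.

(ii) The morphism $U\to Y$ is affine, because the preimage of the $j$-th standard chart is $X\cap D_+(g_j)$. If $w\notin\Pi(E)$, then $\Pi^{-1}(w)$ is a fiber of this morphism. It is then both affine and proper over $k(w)$, hence finite.
\end{proof}

Suppose now that $A_\pp$ is normal and that $\GG(\pp)$ is generically finite. Put $H=\OO_{X,u}^h$. By Lemma~\ref{lem:fiber} and (H3), the domain $H$ is finite over $\OO^h$ and
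\begin{equation}\label{eq:split}
\Gamma\times_Y\Spec\OO^h=\Spec H\ \sqcup\ \Gamma',
\end{equation}
where $\Gamma'$ is proper over $\OO^h$ and its closed fiber is supported on $\Pi^{-1}(w)\cap E$. The kernel $P$ of $\OO^h\to H$ is a prime lying over $(0)\subset\OO$, so it is a minimal prime.

\begin{definition}\label{def:inv}
The \emph{distinguished branch} of $Y$ at $w$ is $T=\OO^h/P$. With $\widetilde T$ its normalization, we set
\[
\mu=\frac{e(T)}{e(A_\pp)},\qquad \beta=[k_{\widetilde T}:k(w)],\qquad \omega=\frac{\mu}{\beta}.
\]
We let $\delta$ be the length of the fiber of $\Gamma'$ over $P$.
\end{definition}

The generic fiber of $\Pi$ is $\Spec K(X)$. So the fiber of \eqref{eq:split} over each minimal prime of $\OO^h$ has length $D$. The part $\Spec H$ contributes $[H:T]$ over $P$, and nothing over the other minimal primes. In particular
\begin{equation}\label{eq:count}
D=[H:T]+\delta .
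\end{equation}
Informally, of the $D$ sheets of $\Pi$ over the distinguished branch, $D-\delta$ tend to $u$ and $\delta$ tend to $E$.

\begin{lemma}\label{lem:delta}
In this situation, $w\notin\Pi(E)$ if and only if $\delta=0$ and $\OO$ is unibranch.
\end{lemma}

\begin{proof}
The scheme $\Gamma'$ is proper over a local ring. So it is empty if and only if its closed fiber is empty, that is, if and only if $w\notin\Pi(E)$. On the other hand, $\Gamma'$ is flat over the integral scheme $\Gamma$, so its generic points lie over minimal primes of $\OO^h$. Hence $\Gamma'$ is empty if and only if its fibers over all the minimal primes are empty. These fibers have length $\delta$ over $P$, and length $D$ over any other minimal prime.
\end{proof}

\subsection{The degree formula}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Under Setup~\ref{setup:global}, suppose that $A_\pp$ is normal and that $\GG(\pp)$ is generically finite.
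\begin{enumerate}
\item[\rm(i)] The numbers $\mu$, $\beta$, $\omega$ are positive integers, $0\le\delta<D$, and
\[
\deg\GG(\pp)=\mu\,(D-\delta)=\beta\,\omega\,(D-\delta).
\]
\item[\rm(ii)] The integer $\omega$ divides $\big((D-\delta)_p\big)^{r-1}$. It equals $1$ if $k(u)/k(w)$ is separable.
\item[\rm(iii)] Suppose that $\OO$ is unibranch. Then $\mu=e(\OO)/e(A_\pp)$, and
\[
\mu=1\iff Y\text{ is smooth over $A$ at }w,\qquad\qquad \delta=0\iff w\notin\Pi(E).
\]
\item[\rm(iv)] Suppose that $\OO$ is unibranch and $\Pi^{-1}(w)$ is finite. Then
\[
\delta\cdot e(\OO)=\sum_{v\in\Pi^{-1}(w)\cap E}[k(v):k(w)]\;e(\mm_\OO\,\OO_{\Gamma,v}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The rings $A_\pp\subset T\subset H$ satisfy Setup~\ref{setup:local}, with $\kappa=k(u)$ and $k_T=k(w)$. By \eqref{eq:count}, $[H:T]=D-\delta$. So (i) and (ii) follow from Proposition~\ref{prop:local}.

(iii) Here $T=\OO^h$, which gives the value of $\mu$. The second equivalence is Lemma~\ref{lem:delta}.

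If $\mu=1$, then by Proposition~\ref{prop:local}(iii) the ring $\OO^h$ is flat over $A_\pp$ with maximal ideal $\pp\OO^h$. The same is then true of $\OO$. Thus the local ring of $Y\times_Ak$ at $w$ is the field $k(w)$. This field is separable over $k$, being a subfield of $k(u)$. Hence $Y$ is smooth over $A$ at $w$.

Conversely, if $Y$ is smooth over $A$ at $w$, then $\OO/\pp\OO$ is regular. It is also Artinian, because $H$ is a finite extension of $\OO^h$ and $\pp H$ is maximal. So it is a field, and $\mu=1$ by Proposition~\ref{prop:local}(iii).

(iv) By (H3) and properness, $\Gamma'$ is the disjoint union of the schemes $\Spec\OO_{\Gamma,v}^h$. Each of these is finite over $T=\OO^h$, and dominates $\Spec T$ by the proof of Lemma~\ref{lem:delta}. Their ranks over $T$ add up to $\delta$. Apply (M) to each of them and add.
\end{proof}

Under hypothesis (b) of \eqref{eq:hyp}, the points $v$ in (iv) are the generic points of those components of $E\times_Ak$ that map onto $Y(\pp)$. So $\Pi^{-1}(w)$ is finite, and (iv) computes $\delta$ from these components.

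The next theorem replaces \cite[Theorem 5.14(i)]{CS}. It puts no condition on the Noetherian domain $A$.

\begin{theorem}\label{thm:normal}
Under Setup~\ref{setup:global}, suppose that $\GG(\pp)$ is generically finite and that $Y$ is normal at $w$. Then $A_\pp$ is normal and $\beta=1$. Moreover:
\begin{enumerate}
\item[\rm(i)] Assume that one of the following holds:
\begin{enumerate}
\item[\rm(1)] $\chr k=0$ or $\chr k>D$;
\item[\rm(2)] $k(u)/k(w)$ is separable;
\item[\rm(3)] $r=1$;
\item[\rm(4)] $\OO$ is regular, as is automatic when $\HT\pp\le1$;
\item[\rm(5)] $\OO^h$ is a direct summand of each of its finite extension domains.
\end{enumerate}
Then $Y$ is smooth over $A$ at $w$, and
\[
\deg\GG(\pp)=D-\delta\le D,
\]
with equality if and only if $w\notin\Pi(E)$.
\item[\rm(ii)] Let $\chr k=p>0$, and write $\deg\GG(\pp)=n'p^j$ with $p\nmid n'$. Then $n'p^{\lceil j/r\rceil}\le D$.
\item[\rm(iii)] Let $\chr k=p>0$ and $r\ge2$, and let $Q$ be the largest power of $p$ with $Q\le D$. Then
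\[
\deg\GG(\pp)\le Q^r\lfloor D/Q\rfloor .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We have $A_\pp\subset\OO\subset\OO_{X,u}$, and $\OO_{X,u}\cap K=A_\pp$ by faithful flatness. An element of $K$ that is integral over $A_\pp$ lies in $\OO$, hence in $A_\pp$. So $A_\pp$ is normal and Theorem~\ref{thm:main} applies. By (H1), $T=\OO^h$ is normal. Thus $\beta=1$ and $\mu=\omega$. Put $\lambda=D-\delta$.

(i) By Theorem~\ref{thm:main}(i),(iii), it is enough to show that $\mu=1$. In cases (1), (2) and (3) this follows from Theorem~\ref{thm:main}(ii); in case (1) note that $\lambda_p=1$. In case (4), the integer $\mu$ equals $1/e(A_\pp)$, so it is $1$. Since $\dim\OO=\dim H=\HT\pp$, the normal ring $\OO$ is regular when $\HT\pp\le1$. Case (5) follows from Proposition~\ref{prop:local}(iii).

(ii) We have $n'p^j=\omega\lambda$, where $\omega$ is a power of $p$. So $\lambda=n'p^a$ for some $a\le j$, and $j-a\le(r-1)a$. Hence $\lceil j/r\rceil\le a$, and $n'p^{\lceil j/r\rceil}\le\lambda\le D$.

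(iii) We have $\deg\GG(\pp)\le\lambda\,(\lambda_p)^{r-1}$ and $\lambda_p\le Q$. If $\lambda_p=Q$, then $\lambda\le Q\lfloor D/Q\rfloor$ and the bound follows. Otherwise $\lambda_p\le Q/p$. Since $\lambda<pQ$ and $r\ge2$, we then get $\lambda\,(\lambda_p)^{r-1}<Q^r$.
\end{proof}

We turn to the lower bound. When $\GG(\pp)$ is generically finite, the hypothesis $\dim(E\times_Ak)\le r-1$ of \cite[Theorem 5.14(ii)]{CS} implies that $w\notin\Pi(E)$, because $\dim Y(\pp)=r$.

\begin{corollary}\label{cor:divides}
Under Setup~\ref{setup:global}, suppose that $\GG(\pp)$ is defined and that $w\notin\Pi(E)$. Then $\GG(\pp)$ is generically finite and $D$ divides $\deg\GG(\pp)$. If $A_\pp$ is normal, then
\[
\deg\GG(\pp)=\frac{e(\OO)}{e(A_\pp)}\,D.
\]
If $Y$ is normal at $w$ and $\chr k$ does not divide $D$, then $\deg\GG(\pp)=D$.
\end{corollary}

\begin{proof}
Generic finiteness is Lemma~\ref{lem:fiber}(ii). If $A_\pp$ is normal, then $\delta=0$ and $\OO$ is unibranch by Lemma~\ref{lem:delta}. The last two assertions, and the divisibility in this case, now follow from Theorems~\ref{thm:main} and \ref{thm:normal}.

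If $A_\pp$ is not normal, choose a discrete valuation ring $V\subset K$ that dominates $A_\pp$ \cite[Proposition 7.1.7]{EGA2}. Consider the map defined by the same forms on $X\times_AV$. Its degree is $D$. Its specialization is the base change of $\GG(\pp)$ to $k_V$. This has the same degree as $\GG(\pp)$, since $X\times_Ak$, and hence $Y(\pp)$, is geometrically integral. The new graph is the closure of $U\times_AV$ in $\Gamma\times_AV$, so the new exceptional divisor maps into $E$. The generic point of the new special image maps to $w$. Thus the hypothesis is preserved, and the normal case applies.
\end{proof}

\subsection{Semicontinuity}

The degree of $\GG(\pp)$ is not semicontinuous in general, but it becomes so after division by $\mu$.

\begin{theorem}\label{thm:semicont}
Under Setup~\ref{setup:global}, suppose that $A$ is normal. Put
\[
\lambda(\pp)=D-\delta(\pp)=\deg\GG(\pp)/\mu(\pp)
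\]
if $\GG(\pp)$ is generically finite, and $\lambda(\pp)=0$ otherwise. Then $\lambda$ is lower semicontinuous on $\Spec A$.
\end{theorem}

\begin{proof}
Fix $\pp$ with $\lambda(\pp)>0$. Apply (H3) to $U\to Y$ at $u$. We obtain an \'etale neighborhood $(Y',w')$ of $(Y,w)$ and an open subscheme $V\subset U\times_YY'$, finite over $Y'$, with a single point over $w'$. Being \'etale over $X$, the scheme $V$ is normal. Replacing it by the connected component of that point, we may assume that $V$ is irreducible.

We have $\OO_{Y',w'}^h=\OO^h$ and $V\times_{Y'}\Spec\OO^h=\Spec H$. Let $\eta\in Y'$ be the image of $P$. By flatness, the generic point of $\Spec H$ maps to the generic point of $V$, which therefore lies over $\eta$. The fiber of $V$ over $\eta$ has length $[H:T]=\lambda(\pp)$.

The morphism $V\to\Spec A$ is smooth, so its image is an open neighborhood of $\pp$. Let $\qq$ be a point of this image. We show that $\lambda(\qq)\ge\lambda(\pp)$.

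The scheme $V\times_Ak(\qq)$ is nonempty and \'etale over $X\times_Ak(\qq)$. So it has a point over $u(\qq)$. Let $y\in Y'$ be the image of that point. As $V\to Y$ is quasi-finite, $\GG(\qq)$ is generically finite. Put $\OO'=\OO_{Y',y}^h$, which is a local $\OO(\qq)^h$-algebra.

The scheme $V'=V\times_{Y'}\Spec\OO'$ is open in $\Gamma\times_Y\Spec\OO'$ and finite over $\OO'$. Its closed points map to points of $U$ over $w(\qq)$, hence to $u(\qq)$ by Lemma~\ref{lem:fiber}. In view of the decomposition \eqref{eq:split} at $\qq$, it follows that $V'$ is an open subscheme of
\[
Z=\Spec\big(H(\qq)\otimes_{\OO(\qq)^h}\OO'\big).
\]
Since $y$ is a specialization of $\eta$, some point $\eta'\in\Spec\OO'$ lies over $\eta$. It maps to the generic point of $Y$, hence to a minimal prime of $\OO(\qq)^h$. The fiber of $V'$ over $\eta'$ has length $\lambda(\pp)>0$, and the fiber of $Z$ over $\eta'$ has length $\lambda(\qq)$ or $0$. Therefore $\lambda(\pp)\le\lambda(\qq)$.
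\end{proof}

\section{Sharpness}\label{sec:sharp}

This section shows that Theorem~\ref{thm:main}(i),(ii) lists all the restrictions on the invariants. Two parameters suffice, and Theorem~\ref{thm:normal}(i) shows that one parameter cannot produce a jump when $Y$ is normal. All the examples are defined over a field; we do not treat sharpness in mixed characteristic separately.

\begin{theorem}\label{thm:sharp}
Let $k$ be a field of characteristic exponent $p$, let $A=k[z_1,z_2]$ and $\pp=(z_1,z_2)$, and let $r\ge1$. Let $D,\delta,\beta,\omega$ be integers such that
\[
0\le\delta<D,\qquad \beta,\omega\ge1,\qquad \omega\mid\big((D-\delta)_p\big)^{r-1}.
\]
Then there is a rational map $\GG:\PP^r_A\dashrightarrow\PP^s_A$ of degree $D$, with $K(\PP^r_A)/K(Y)$ separable, such that $\GG(\pp)$ is generically finite with invariants $\delta$, $\beta$ and $\omega$. If $\beta=1$, the image $Y$ can be taken to be normal.
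\end{theorem}

\begin{proof}
Put $\lambda=D-\delta$ and $q=\lambda_p$. Write $\omega=m_2\cdots m_r$ with each $m_i$ dividing $q$. Set $m_1=q$ and $q_i=q/m_i$, so that $q_1=1$. With $N=q^r$, define the monomials
\[
v_1=z_1^N,\qquad v_i=z_1^{Nq_i-q^{i-2}}\,z_2^{\,q^{i-2}}\quad(2\le i\le r).
\]
Thus $v_i$ has degree $Nq_i$. Let $\xx=x_1,\ldots,x_r$ be affine coordinates and let $A'=A[1/z_1]$. Put
\[
\ell_i=x_i-v_i\,(x_1/v_1)^{q_i}\quad(2\le i\le r),\qquad S'=A'[x_1^q,\ell_2,\ldots,\ell_r],\qquad S=S'\cap A[\xx].
\]

\smallskip
\noindent{\sc Step 1.} \emph{The ring $S$ is a normal finitely generated $A$-algebra, $A[\xx]$ is finite over $S$ with $[A[\xx]:S]=q$, and the image of $S$ in $k[\xx]=A[\xx]/\pp A[\xx]$ is $k[x_1^{m_1},\ldots,x_r^{m_r}]$.}

The ring $S$ is normal, being an intersection of two normal domains. It contains $x_1^q$, and for $i\ge2$ it contains
\[
x_i^{m_i}=\ell_i^{m_i}+v_i^{m_i}v_1^{-q}x_1^q.
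\]
So $S$ lies between $A[x_1^{m_1},\ldots,x_r^{m_r}]$ and $A[\xx]$, which gives both finiteness statements. We have $S[1/z_1]=S'$ and $A'[\xx]=A'[x_1,\ell_2,\ldots,\ell_r]$. Hence $[A[\xx]:S]=q$.

It remains to show that the image $\bar f$ of any $f\in S$ lies in $k[x_1^{m_1},\ldots,x_r^{m_r}]$. We may assume that $q>1$. The $A'$-algebra homomorphism
\[
A'[\xx]\longrightarrow A'[\xx][t]/(t^q),\qquad x_i\longmapsto x_i+v_it^{q_i},
\]
fixes $x_1^q$ and every $\ell_i$. So it fixes $f$. Let $\partial^{[\alpha]}$, for $\alpha\in\mathbb N^r$, denote the Hasse derivatives with respect to $\xx$, and put $\|\alpha\|=\sum_i\alpha_iq_i$. Taylor's formula gives
\[
\sum_{\|\alpha\|=j}v^\alpha\,\partial^{[\alpha]}f=0\qquad(0<j<q).
\]
Each $v^\alpha$ in this sum is a monomial of degree $Nj$ in $z_1,z_2$. Taking the component of degree $Nj$ in $z_1,z_2$, we obtain the same identity with $\bar f$ in place of $f$.

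These monomials $v^\alpha$ are pairwise distinct. Indeed, all $\alpha_i$ are less than $q$, so the exponent $\sum_{i\ge2}\alpha_iq^{i-2}$ of $z_2$ determines $\alpha_2,\ldots,\alpha_r$, and then $j$ determines $\alpha_1$. Hence $\partial^{[\alpha]}\bar f=0$ whenever $0<\|\alpha\|<q$. In particular $\partial_{x_i}^{[a]}\bar f=0$ for $0<a<m_i$.

Suppose that $x_i$ occurs in a monomial of $\bar f$ with an exponent $b$ not divisible by $m_i$. Then $a=b_p$ is less than $m_i$, and $\binom ba\ne0$ in $k$ by Lucas' theorem. So $\partial_{x_i}^{[a]}\bar f\neq0$, a contradiction.

\smallskip
\noindent{\sc Step 2.} \emph{The local ring of the image.}

Let $\ww=S\cap\pp A[\xx]$, and let $S_\beta\subset S$ be the preimage of
\[
k[x_1^{\beta q},x_2^{m_2},\ldots,x_r^{m_r}]\subset S/\ww .
\]
The ring $S$ is finite over $S_\beta$, so $S_\beta$ is a finitely generated $A$-algebra by the Artin--Tate lemma. Since $z_1S\subset\ww\subset S_\beta$, the ring $S$ is the normalization of $S_\beta$.

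Let $\OO$ be the localization of $S_\beta$ at its prime ideal $\ww$. A prime of $A[\xx]$ lying over $\ww$ contains $\pp A[\xx]$, and so equals $\pp A[\xx]$ by incomparability. Therefore the normalization of $\OO$ is the local ring $S_\ww$. Thus $\OO$ is unibranch, and the normalization $S_\ww\otimes_\OO\OO^h$ of $\OO^h$ has residue degree $\beta$. Likewise the regular local ring $A[\xx]_{\pp A[\xx]}$ is finite over $\OO$, of rank $q$ and residue degree $\beta q\omega$. Its maximal ideal is generated by $\mm_\OO$. By (M),
\begin{equation}\label{eq:mult}
e(\OO)=\beta\omega .
\end{equation}

\smallskip
\noindent{\sc Step 3.} \emph{Adjusting the generic degree.}

Let $h$ be the $A'$-algebra endomorphism of $A'[\xx]$ that sends $x_1$ to $x_1^{\lambda/q}$ and fixes the other variables. For $M\ge1$, define an $A'$-algebra homomorphism $\theta:S'\to A'[\xx]$ by
\[
\theta(\ell_i)=h(\ell_i),\qquad \theta(x_1^q)=x_1^\lambda+z_1^M\,(x_1^D+x_1).
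\]
We have $A'[\xx]=A'[x_1,h(\ell_2),\ldots,h(\ell_r)]$, and $\theta(x_1^q)$ is a polynomial in $x_1$ of degree $D$ with nonzero derivative. So $\theta$ is injective, and $K(\xx)$ is separable of degree $D$ over the fraction field of $\theta(S')$.

Expanding $f\in S'$ in powers of $x_1^q$ shows that
\[
\theta(f)-h(f)\in z_1^{M-M_f}A[\xx],
\]
for an integer $M_f$ that does not depend on $M$. Choose $M$ greater than $M_f$ for each $f$ in a finite set of generators of the $A$-algebra $S$. Then $\theta(S)\subset A[\xx]$, and $\theta\equiv h$ modulo $\pp A[\xx]$ on $S$.

Since $h$ induces an injective endomorphism of $k[\xx]$, the preimage of $\pp A[\xx]$ under $\theta|_{S_\beta}$ is $\ww$. The image of $\theta(S_\beta)$ in $k[\xx]$ is $k[x_1^{\beta\lambda},x_2^{m_2},\ldots,x_r^{m_r}]$. The field $k(\xx)$ has degree $\beta\omega\lambda$ over the fraction field of this ring.

\smallskip
\noindent{\sc Step 4.} \emph{The rational map.}

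Choose an integral closed subscheme $Y\subset\PP^s_A$ that contains $\Spec S_\beta$ as an open subscheme. If $\beta=1$, then $S_\beta=S$ is normal, and after normalizing and re-embedding we may assume that $Y$ is normal.

The homomorphism $\theta$ gives a dominant morphism $\mathbb A^r_A\to Y$. As $A[\xx]$ is factorial, this morphism is defined by $s+1$ polynomials that generate the unit ideal. Homogenize them to a common degree, and let $\GG$ be the resulting rational map. By Step 3, $\GG$ is separable of degree $D$, the point $w$ is $\ww$, and $\deg\GG(\pp)=\beta\omega\lambda$. By Step 2 and \eqref{eq:mult}, the invariants $\beta$ and $\omega$ of Definition~\ref{def:inv} have the prescribed values. Theorem~\ref{thm:main}(i) then shows that the same is true of $\delta$.
\end{proof}

In \cite{CS} it is assumed that no $g_i$ vanishes modulo $\pp$. This can always be arranged, by adding a form that does not vanish to each form that does.

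\begin{corollary}\label{cor:list}
Let $k$ be a field, let $A=k[z_1,\ldots,z_m]$ with $m\ge2$, and let $\pp=(z_1,\ldots,z_m)$. Fix $r,D\ge1$. Consider all rational maps $\GG$ on $\PP^r_A$ of degree $D$ with normal image such that $\GG(\pp)$ is generically finite. The set of the values of $\deg\GG(\pp)$ is
\[
\begin{cases}
\{1,\ldots,D\} & \text{if }\chr k=0,\\[2pt]
\{\,n'p^j \mid n'\ge1,\ p\nmid n',\ j\ge0,\ n'p^{\lceil j/r\rceil}\le D\,\} & \text{if }\chr k=p>0.
\end{cases}
\]
For $r\ge2$ and $\chr k=p>0$, its largest element is $Q^r\lfloor D/Q\rfloor$, with $Q$ as in Theorem~\ref{thm:normal}. In particular, the inequality $\deg\GG(\pp)\le D$ holds for all these maps if and only if $r=1$, or $\chr k=0$, or $\chr k>D$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:normal} shows that no other value occurs. For existence we may take $m=2$, since adjoining unused parameters preserves the degrees and the normality of $Y$. Apply Theorem~\ref{thm:sharp} with $\beta=1$. In characteristic zero, take $\omega=1$ and any $\delta$. In characteristic $p$, put $a=\lceil j/r\rceil$, and take $D-\delta=n'p^a$ and $\omega=p^{j-a}$.

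The choice $D-\delta=Q\lfloor D/Q\rfloor$ and $\omega=Q^{r-1}$ attains the bound of Theorem~\ref{thm:normal}(iii). If $p\le D$ and $r\ge2$, this bound is at least $Q^2\ge pQ>D$.
\end{proof}

The next example shows that hypothesis (c) of \eqref{eq:hyp} cannot be dropped even when (a) and (b) are both kept.

\begin{example}\label{ex:frob}
Let $\chr k=p>0$, $A=k[z_1,z_2]$ and $\pp=(z_1,z_2)$. Put $\ell=z_2x_1-z_1x_2$, and let $\GG$ be the map on $\PP^2_A$ given by
\[
\big(x_1^p:x_2^p:x_0^p:x_0^{p-1}\ell:\cdots:x_0\ell^{p-1}\big).
\]
It has no base points, so $E=\emptyset$. The ring $A[x_0,\ell,x_1^p,x_2^p]$ is a hypersurface with equation $L^p=z_2^pX_1-z_1^pX_2$. Its singular locus is contained in $V(z_1,z_2,L)$, which has codimension two, so the ring is normal. The forms defining $\GG$ generate its $p$-th Veronese subring. Hence $Y$ is normal.

Setting $x_0=1$, we have $K(Y)=K(x_1^p,\ell)$ and $k(w)=k(x_1^p,x_2^p)$. Thus $\deg\GG=p$, while $\deg\GG(\pp)=p^2$.
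\end{example}

The dimension conditions of \cite{CS} can fail in very simple families.

\begin{example}
Let $A=k[z_1,z_2]$ and $\pp=(z_1,z_2)$, and let
\[
\GG=\big(x_0^2:x_0x_1+z_1x_1^2:x_0x_2+z_2x_1^2\big).
\]
Then $Y=\PP^2_A$, $D=2$, and $\GG(\pp)$ is the identity. So $\mu=\delta=1$. At the generic point of the line $x_0=z_1=z_2=0$, the base ideal is a complete intersection of height three. Hence $\dim(E\times_Ak)=3$, and (b) fails.

Now set $z_1=0$ and work over $k[z_2]$. The family becomes birational, so $\delta=0$ and $w\notin\Pi(E)$. Along the same line the base ideal is generically $(x_0,z_2)$, so $\dim(E\times_Ak)\ge2=r$. Thus the hypothesis of Corollary~\ref{cor:divides} is strictly weaker than that of \cite[Theorem 5.14(ii)]{CS}.
\end{example}

\section{Applications}\label{sec:app}

We close with some consequences of the degree formula.

\subsection{The degree of the image}

The results of \cite[Theorem B]{CPU} give, for $X=\PP^r_A$, the inequalities
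\[
\deg Y(\pp)\le\deg Y(0)\qquad\text{and}\qquad \deg\GG(\pp)\cdot\deg Y(\pp)\le D\cdot\deg Y(0),
\]
where $Y(0)\subset\PP^s_K$ is the generic image. The invariants $\mu$ and $\delta$ sharpen both of them.

\begin{proposition}\label{prop:image}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\mu\cdot\deg Y(\pp)\le\deg Y(0)\qquad\text{and}\qquad \deg\GG(\pp)\cdot\deg Y(\pp)\le(D-\delta)\cdot\deg Y(0).
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}(i), it suffices to prove the first inequality. Choose forms $h_0,\ldots,h_r$ on $\PP^s_{A_\pp}$, of a common degree $c$, that restrict to a homogeneous system of parameters on $Y(\pp)$. Put $f_i=h_i/h_0\in\OO$ for $1\le i\le r$. Then
\[
[k(w):k(\bar f_1,\ldots,\bar f_r)]=c^r\deg Y(\pp).
\]
Lemma~\ref{lem:coeff}(i) gives a subring $C_0\subset T$ with $[H:C_0]=\deg\GG(\pp)\cdot c^r\deg Y(\pp)$. Dividing by $[H:T]=D-\delta$, we get
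\[
[T:C_0]=\mu\,c^r\deg Y(\pp).
\]

The subring $T_1\subset T$ generated by $C_0$ and $\OO$ is finite over $C_0$. So it is a henselian local ring, and it dominates $\OO$. By the universal property of the henselization, the surjection $\OO^h\to T$ factors through $T_1$. Hence $T_1=T$, and therefore
\[
[T:C_0]\le\rho:=[K(Y):K(f_1,\ldots,f_r)].
\]

Finally, take a basis of $K(Y)$ over $K(f_1,\ldots,f_r)$ and clear denominators. This gives $\rho$ forms of equal degree, divisible by $c$, in the coordinate ring of $Y(0)$ that are linearly independent over the polynomial ring $K[h_0,\ldots,h_r]$. Comparing Hilbert polynomials in degrees divisible by $c$ gives $\rho\le c^r\deg Y(0)$.
\end{proof}

In particular, if the degree of the image does not drop, then $\mu=1$ and $\deg\GG(\pp)=D-\delta$.

\subsection{The locus where the degree is preserved}

The next result gives an explicit open set for \cite[Theorem 5.14(iii)]{CS}. For a normal image, outside small characteristics, it identifies the locus exactly.

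\begin{corollary}\label{cor:locus}
Under Setup~\ref{setup:global}, suppose that $A$ is normal. Let $\Omega$ be the set of primes $\pp$ such that $\GG(\pp)$ is defined, $w(\pp)\notin\Pi(E)$, and $Y$ is smooth over $A$ at $w(\pp)$.
\begin{enumerate}
\item[\rm(i)] The set $\Omega$ is open and dense, and $\deg\GG(\pp)=D$ for all $\pp\in\Omega$.
\item[\rm(ii)] Suppose that $Y$ is normal. Suppose also that $\dim A\le1$, or that each residue characteristic of $A$ is zero or greater than $D$. Then $\pp\mapsto\deg\GG(\pp)$ is lower semicontinuous, and it takes the value $D$ exactly on $\Omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $Y^\circ$ be the open set of points outside $\Pi(E)$ at which $Y$ is smooth over $A$. It contains the generic point of $Y$, because $K(Y)\subset K(X)$ is separable over $K$ and the generic fiber of $\Pi$ misses $E$. The nonempty open set $\Pi^{-1}(Y^\circ)\subset U$ meets $X\times_Ak(\pp)$ if and only if it contains $u(\pp)$. So $\Omega$ is its image under the open map $X\to\Spec A$.

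Let $\pp\in\Omega$. Then $\GG(\pp)$ is generically finite by Lemma~\ref{lem:fiber}, and $Y$ is normal at $w$. Theorem~\ref{thm:main}(iii) gives $\mu=1$ and $\delta=0$.

(ii) By Theorem~\ref{thm:normal}(i), $\deg\GG(\pp)=\lambda(\pp)$ for every $\pp$, and this number is $D$ only if $\pp\in\Omega$. Now apply Theorem~\ref{thm:semicont}.
\end{proof}

Part (ii) applies, for instance, to the reduction of a rational map with normal image over a ring of integers, at all primes.

\subsection{Birational maps}

For birational families, normalization is the only source of a jump, in every characteristic.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that $\GG$ is birational onto its image. Then
\[
\deg\GG(\pp)=\beta=e(T)/e(A_\pp).
\]
In particular, $\GG(\pp)$ is birational onto its image whenever $Y$ is normal at $w$.
\end{corollary}

\begin{proof}
Since $D=1$, Theorem~\ref{thm:main} gives $\delta=0$ and $\omega=1$.
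\end{proof}

\end{document}
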